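\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\sn}{\mathfrak{S}_n}
\newcommand{\per}{\mathrm{per}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{Cuttler--Greene--Skandera inequalities for monomial means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a partition $\lambda$ with at most $n$ parts, let $M_\lambda(x)$ be the average of the monomials obtained from $x_1^{\lambda_1}\cdots x_n^{\lambda_n}$ by permuting the variables. Muirhead's inequalities compare $M_\lambda$ with $M_\mu$ when $|\lambda|=|\mu|$. Cuttler, Greene, and Skandera (European J.\ Combin.\ 32, 2011) conjectured an extension to partitions of different sizes: we have
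$$
M_\lambda(x)^{1/|\lambda|}\leq M_\mu(x)^{1/|\mu|}
$$
for all nonnegative $x$, in any number of variables, if and only if $\mu/|\mu|$ majorizes $\lambda/|\lambda|$ and $\lambda^\top/|\lambda|$ majorizes $\mu^\top/|\mu|$. They proved that these conditions are necessary, and that they are sufficient when $|\lambda|\leq|\mu|$. We prove the remaining case $|\lambda|>|\mu|$, and with it the conjecture.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $x=(x_1,\dotsc,x_n)$ be a sequence of nonnegative real numbers, and let $\lambda$ be a nonempty partition with at most $n$ parts, padded with zeros to length $n$. Define
\begin{equation}\label{eq:M}
M_\lambda(x)=\frac1{n!}\sum_{w\in\sn}x_{w_1}^{\lambda_1}\cdots x_{w_n}^{\lambda_n},
\qquad
\mathfrak M_\lambda(x)=M_\lambda(x)^{1/|\lambda|}.
\end{equation}
The number $\mathfrak M_\lambda(x)$ is called a \emph{monomial mean} of $x$. The partitions $(1)$ and $1^n$ give the arithmetic and geometric means.

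Three classical families of inequalities compare monomial means. (See \cite{HLP}.) For partitions with one column, Maclaurin showed that
\begin{equation}\label{eq:maclaurin}
\mathfrak M_{1}(x)\geq\mathfrak M_{11}(x)\geq\cdots\geq\mathfrak M_{1^n}(x).
\end{equation}
For partitions with one row, we have the power mean inequalities
\begin{equation}\label{eq:power}
\mathfrak M_{1}(x)\leq\mathfrak M_{2}(x)\leq\mathfrak M_{3}(x)\leq\cdots.
\end{equation}
For partitions of equal size, Muirhead~\cite{Muirhead} showed that
\begin{equation}\label{eq:muirhead}
\mathfrak M_\lambda(x)\leq\mathfrak M_\mu(x)\ \text{ for all } x
\quad\Longleftrightarrow\quad \lambda\preceq\mu,
\end{equation}
where $\preceq$ is the majorization order (defined in \S\ref{s:part}).

Other symmetric functions satisfy analogs of these inequalities. Cuttler, Greene, and Skandera~\cite{CGS} characterized the inequalities among the means built from products of elementary symmetric functions, and among those built from products of power sums. They conjectured that (\ref{eq:muirhead}) holds for normalized Schur functions, and Sra~\cite{Sra} proved this. Khare and Tao~\cite{KT} gave a version for weak majorization, and McSwiggen and Novak~\cite{MN} gave a version for spherical functions.

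For the monomial means themselves, Cuttler, Greene, and Skandera \cite[\S5]{CGS} conjectured a common generalization of (\ref{eq:maclaurin}) -- (\ref{eq:muirhead}). It asserts that $\mathfrak M_\lambda(x)\leq\mathfrak M_\mu(x)$ holds for all $n\geq\max\{\ell(\lambda),\ell(\mu)\}$ and all $x\in\RR_{\geq0}^n$ if and only if
\begin{equation}\label{eq:double}
\frac{\lambda}{|\lambda|}\preceq\frac{\mu}{|\mu|}
\qquad\text{and}\qquad
\frac{\lambda^\top}{|\lambda|}\succeq\frac{\mu^\top}{|\mu|}.
\end{equation}
They proved necessity, and they proved sufficiency for $|\lambda|\leq|\mu|$. These are the closest earlier results known to us. The remaining case $|\lambda|>|\mu|$ contains Maclaurin's inequalities, as well as less familiar ones such as $\mathfrak M_{531}\leq\mathfrak M_{62}$. We will settle this case.

Our argument resembles Skandera and Soskin's proof~\cite{SS} of the Barrett--Johnson inequalities~\cite{BJ} for totally nonnegative matrices. They compare averaged products of minors by freezing all but two parts of a partition, and they treat the two remaining parts by counting $2$-colorings of Temperley--Lieb diagrams~\cite{RS}. We likewise freeze all but two parts, and compare the $2$-colorings of the rows in a product of two permanents. Two further ingredients are needed. Our direct coloring argument, which is modeled on theirs and gives coefficientwise inequalities, applies only when the frozen rows all increase. When some increase and others decrease, we use a theorem of Br\"and\'en, Haglund, Visontai, and Wagner~\cite{BHVW}. Also, moving boxes within a diagram cannot change its size, so we join $\lambda$ to $\mu$ by a path of random partitions.

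Section~\ref{s:part} recalls the majorization order and the known parts of the conjecture. Section~\ref{s:color} treats products of permanents and their $2$-colorings. Section~\ref{s:exch} establishes the two-part inequalities that we need. Section~\ref{s:main} assembles these into a proof of the conjecture.

\section{Partitions, majorization, and monomial means}\label{s:part}

A partition $\lambda$ has size $|\lambda|=\sum_i\lambda_i$, has $\ell(\lambda)$ nonzero parts, and has transpose $\lambda^\top$ given by $\lambda^\top_j=\#\{i\,|\,\lambda_i\geq j\}$. Let $a$, $b$ be weakly decreasing sequences of nonnegative reals with the same sum, padded with zeros to a common length. We write $a\preceq b$ if $a_1+\cdots+a_k\leq b_1+\cdots+b_k$ for all $k$. Summation by parts shows that
\begin{equation}\label{eq:abel}
a\preceq b,\quad c_1\leq c_2\leq\cdots
\quad\Longrightarrow\quad
\sum_jc_ja_j\geq\sum_jc_jb_j.
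\end{equation}
Monomial means are continuous in $x$, so it is enough to prove inequalities among them for positive $x$. For such $x$, formula (\ref{eq:M}) defines $M_a(x)$ for every $a\in\RR^n$.

The next two results are from \cite{CGS}. We include their short proofs.

\begin{prop}\label{p:nec}
If $\mathfrak M_\lambda(x)\leq\mathfrak M_\mu(x)$ for all $n\geq\max\{\ell(\lambda),\ell(\mu)\}$ and all $x\in\RR^n_{\geq0}$, then (\ref{eq:double}) holds.
\end{prop}
\begin{proof}
Set $k$ of the variables equal to $t$ and the others equal to $1$. Then $M_\lambda(x)$ is a polynomial in $t$ of degree $\lambda_1+\cdots+\lambda_k$ with nonnegative coefficients. Letting $t\to\infty$ gives the first condition.

Now fix integers $j\geq1$ and $t\geq2$. Take $n=Nt^j$, and set $N$ variables equal to $t$ and the others equal to $1$. As $N\to\infty$,
\begin{equation*}
M_\lambda(x)\to\prod_{i=1}^{\ell(\lambda)}\big(1-t^{-j}+t^{\lambda_i-j}\big).
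\end{equation*}
As $t\to\infty$, the logarithm of this product divided by $\log t$ tends to
$\sum_i\max\{\lambda_i-j,0\}=\sum_{k>j}\lambda^\top_k$.
Hence $\sum_{k>j}\lambda_k^\top/|\lambda|\leq\sum_{k>j}\mu_k^\top/|\mu|$ for all $j$, which is the second condition.
\end{proof}

\begin{prop}\label{p:easy}
If $|\lambda|\leq|\mu|$ and $\lambda/|\lambda|\preceq\mu/|\mu|$, then $\mathfrak M_\lambda(x)\leq\mathfrak M_\mu(x)$ for all $x\in\RR^n_{\geq0}$.
\end{prop}
\begin{proof}
Fix a positive $x$. The function $F(a)=\log M_a(x)$ is symmetric, is convex by H\"older's inequality, and vanishes at $0$. Put $\theta=|\lambda|/|\mu|\leq1$. Since $\lambda/\theta\preceq\mu$, the vector $\lambda/\theta$ is a convex combination of rearrangements of $\mu$. Therefore $F(\lambda)\leq\theta F(\lambda/\theta)\leq\theta F(\mu)$.
\end{proof}

\section{Products of permanents and 2-colorings}\label{s:color}

Write $\per(u_1,\dotsc,u_n)$ for the permanent of the matrix with rows $u_1,\dotsc,u_n\in\RR^n$. Let $u(i)$ be the $i$th entry of a vector $u$, and let $\one=(1,\dotsc,1)$. The words \emph{increasing} and \emph{decreasing} are meant in the weak sense. With $x^k=(x_1^k,\dotsc,x_n^k)$ we have
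\begin{equation}\label{eq:Mper}
n!\,M_\lambda(x)=\per(x^{\lambda_1},\dotsc,x^{\lambda_n}).
\end{equation}

Given $n$ pairs of vectors, a \emph{$2$-coloring} makes one vector of each pair white and the other black. Its weight is the permanent of the white vectors times the permanent of the black vectors. To sum these weights, introduce white variables $y_1,\dotsc,y_n$ and black variables $z_1,\dotsc,z_n$. Put $u\cdot y=\sum_iu(i)y_i$, and define
\begin{equation*}
\begin{aligned}
\{u,v\}&=(u\cdot y)(v\cdot z)+(v\cdot y)(u\cdot z),\\
[u,v]&=(u\cdot y)(v\cdot z)-(v\cdot y)(u\cdot z).
\end{aligned}
\end{equation*}
Let $\langle P\rangle_n$ be the coefficient of $y_1\cdots y_nz_1\cdots z_n$ in a polynomial $P$. If $P$ is a product of $n$ brackets, then $\langle P\rangle_n$ is a signed sum of the weights of all $2$-colorings, with signs coming from the square brackets.

One may picture each bracket as an arc, and each column of the matrix as a vertex that receives one white and one black end. Deleting a vertex either removes a loop or joins two arcs into one, as in the concatenation of Temperley--Lieb diagrams. This gives the following result.

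\begin{thm}\label{t:color}
Let $n\geq2$. Let $h,h',u_3,v_3,\dotsc,u_n,v_n\in\RR^n_{\geq0}$ be increasing, and let $g,g'\in\RR^n_{\geq0}$ be decreasing. Then
\begin{equation}\label{eq:color}
\big\langle\,[h,g]\,[h',g']\,\{u_3,v_3\}\cdots\{u_n,v_n\}\,\big\rangle_n\leq0.
\end{equation}
\end{thm}
\begin{proof}
We use induction on $n$. Let a bar denote restriction to the first $n-1$ coordinates. The brackets expand as
\begin{equation*}
\begin{aligned}
\{u,v\}&=\{\bar u,\bar v\}+y_n(\bar p\cdot z)+z_n(\bar p\cdot y)+2u(n)v(n)y_nz_n,\\
[h,g]&=[\bar h,\bar g]+y_n(\bar q\cdot z)-z_n(\bar q\cdot y),
\end{aligned}
\end{equation*}
where $p=u(n)v+v(n)u$ and $q=h(n)g-g(n)h$. The vector $p$ is increasing and nonnegative. The vector $q$ is decreasing with $q(n)=0$, so it is nonnegative too.

Extract the coefficient of $y_nz_n$ from the product in (\ref{eq:color}). This is a sum of terms of four kinds, in each of which all brackets not mentioned are simply restricted.
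\begin{enumerate}
\item One brace $\{u,v\}$ is replaced by the scalar $2u(n)v(n)\geq0$.
\item Two braces are replaced by a single brace $\{\bar p,\bar p'\}$.
\item A brace and a square bracket are replaced by $[\bar p,\bar q]$.
\item The two square brackets are replaced by $-\{\bar q,\bar q'\}$.
\end{enumerate}
Terms of the first three kinds occur only for $n\geq3$. Each is a nonnegative multiple of a product as in (\ref{eq:color}) with $n-1$ in place of $n$, so it contributes at most $0$ by induction. The term of the fourth kind is the negative of a polynomial with nonnegative coefficients, so it also contributes at most $0$.
\end{proof}

Fix $u_3,\dotsc,u_n$ and write $B(f,f')=\per(f,f',u_3,\dotsc,u_n)$. Expanding the square brackets gives
\begin{multline}\label{eq:bracketB}
-\big\langle[f,\one][f',\one]\{u_3,u_3\}\cdots\{u_n,u_n\}\big\rangle_n\\
=2^{n-1}\big(B(f,\one)B(\one,f')-B(f,f')B(\one,\one)\big).
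\end{multline}
Thus when all vectors are nonnegative and increasing, it is better to give $f$ and $f'$ different colors than to give them the same color. Because Theorem~\ref{t:color} allows $u_r\neq v_r$, this comparison even holds coefficientwise, in the following sense. Let $\kappa\cup a$ denote the partition $\kappa$ with a part $a$ adjoined.

\begin{cor}\label{c:newton}
Let $\ell(\kappa)\leq n-2$ and let $a,b$ be positive integers. After the substitution $x_i=t_1+\cdots+t_i$, the polynomial
\begin{equation}\label{eq:newton}
M_{\kappa\cup a}(x)M_{\kappa\cup b}(x)-M_{\kappa\cup a\cup b}(x)M_\kappa(x)
\end{equation}
has nonnegative coefficients in $t_1,\dotsc,t_n$.
\end{cor}
\begin{proof}
Let $h_s$ be the indicator vector of $\{s,\dotsc,n\}$, and put $x_0=0$. We have $x^0=h_1$, and $x^k=\sum_s(x_s^k-x_{s-1}^k)h_s$ for $k\geq1$. Each scalar $x_s^k-x_{s-1}^k$ has nonnegative coefficients in the $t_i$. By (\ref{eq:Mper}), the polynomial (\ref{eq:newton}) is a positive multiple of (\ref{eq:bracketB}) with $f=x^a$, $f'=x^b$, and $u_r=x^{\kappa_{r-2}}$. Expand every bracket bilinearly in the vectors $h_s$, and apply Theorem~\ref{t:color} with $g=g'=\one$.
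\end{proof}

For $a=b=1$ and $\kappa=1^k$, these are Newton's inequalities. The corollary already proves the conjecture when $|\lambda|>|\mu|$ and the second relation in (\ref{eq:double}) is an equality. In that case $\lambda$ and $\mu$ are unions of $r$ and $s<r$ copies of a single partition $\rho$. By (\ref{eq:newton}), the ratio $M_{\kappa\cup a}/M_\kappa$ decreases as parts are adjoined to $\kappa$. So the logarithm of $M$ at the union of $k$ copies of $\rho$ is concave in $k$. It vanishes at $k=0$, and $\mathfrak M_\lambda\leq\mathfrak M_\mu$ follows.

\section{Monotone rows and exchange inequalities}\label{s:exch}

For general $\lambda$ and $\mu$, we need the right-hand side of (\ref{eq:bracketB}) to be nonnegative when some of the rows $u_r$ increase and others decrease. We deduce this from the multivariate monotone column permanent theorem~\cite{BHVW}, which we state for rows.

\begin{thm}[Br\"and\'en--Haglund--Visontai--Wagner]\label{t:bhvw}
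If $u_1,\dotsc,u_n\in\RR^n$ are increasing, then
$\per(u_1+\zeta_1\one,\dotsc,u_n+\zeta_n\one)\neq0$
whenever the complex numbers $\zeta_1,\dotsc,\zeta_n$ all have positive imaginary part.
\end{thm}

The passage from such a statement to a quadratic inequality is standard. (See \cite{Branden}, \cite{BHVW}.)

\begin{prop}\label{p:ray}
Let each of $u_3,\dotsc,u_n\in\RR^n_{>0}$ be increasing or decreasing. If $f,f'\in\RR^n$ are both increasing or both decreasing, then
\begin{equation}\label{eq:ray}
B(f,f')B(\one,\one)\leq B(f,\one)B(\one,f').
\end{equation}
If one is increasing and the other is decreasing, the reverse inequality holds.
\end{prop}
\begin{proof}
Both sides are linear in $f$ and in $f'$, so we may assume that $f$ and $f'$ increase. Replace each decreasing $u_r$ by $-u_r$, which changes $B$ at most by an overall sign. Apply Theorem~\ref{t:bhvw} and let $\zeta_3,\dotsc,\zeta_n\to0$. Since $B(\one,\one)\neq0$, Hurwitz's theorem shows that
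\begin{equation*}
B(\one,\one)\zeta_1\zeta_2+B(\one,f')\zeta_1+B(f,\one)\zeta_2+B(f,f')
\end{equation*}
has no zero with $\mathrm{Im}\,\zeta_1>0$ and $\mathrm{Im}\,\zeta_2>0$. For $\zeta_1=\sqrt{-1}$, it has a zero $\zeta_2$ with
\begin{equation*}
\mathrm{Im}\,\zeta_2=\frac{B(f,f')B(\one,\one)-B(f,\one)B(\one,f')}{B(\one,\one)^2+B(f,\one)^2}.
\end{equation*}
This number must be at most $0$.
\end{proof}

We now isolate the properties of $\log M_a(x)$ that the main argument uses. Call a symmetric function $F:\{0,\dotsc,d\}^n\to\RR$ \emph{admissible} if $F(0,\dotsc,0)=0$, if $F$ is convex in each coordinate separately, and if it satisfies the \emph{exchange inequalities}
\begin{equation}\label{eq:exch}
F(\alpha,\beta,\kappa)+F(\alpha',\beta',\kappa)\leq F(\alpha,\beta',\kappa)+F(\alpha',\beta,\kappa).
\end{equation}
These are required for all $\kappa\in\{0,\dotsc,d\}^{n-2}$ and all $\alpha\leq\alpha'$, $\beta\leq\beta'$ such that \emph{the intervals $[\alpha,\alpha']$ and $[\beta,\beta']$ have a common point}.

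\begin{thm}\label{t:adm}
Let $A$ be a matrix with positive entries and rows $A_0=\one,A_1,\dotsc,A_d\in\RR^n$. Suppose that all $2\times2$ minors of $A$ are nonnegative and that each column of $A$ is a log-convex sequence. Then
\begin{equation*}
F(a_1,\dotsc,a_n)=\log\frac{\per(A_{a_1},\dotsc,A_{a_n})}{n!}
\end{equation*}
is admissible. In particular, $a\mapsto\log M_a(x)$ is admissible for every $x\in\RR^n_{>0}$.
\end{thm}
\begin{proof}
Clearly $F$ is symmetric and vanishes at $0$. As a function of one index $a_i$, the permanent is a sum of log-convex sequences, and is therefore log-convex.

To prove (\ref{eq:exch}), choose an integer $j$ in both intervals and put
\begin{equation*}
D(p,q)=F(p,q,\kappa)+F(j,j,\kappa)-F(p,j,\kappa)-F(j,q,\kappa).
\end{equation*}
Divide the $i$th column of $A$ by $A_j(i)$ for each $i$. This divides all permanents by the same positive number. Row $j$ becomes $\one$. By the hypothesis on minors, row $k$ becomes increasing for $k\geq j$ and decreasing for $k\leq j$. Proposition~\ref{p:ray} now gives $D(p,q)\leq0$ if $p,q$ lie weakly on the same side of $j$, and $D(p,q)\geq0$ if they lie weakly on opposite sides. The left side of (\ref{eq:exch}) minus the right side equals
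\begin{equation*}
D(\alpha,\beta)+D(\alpha',\beta')-D(\alpha,\beta')-D(\alpha',\beta),
\end{equation*}
and this is at most $0$ because $\alpha,\beta\leq j\leq\alpha',\beta'$.

For the last claim, arrange $x$ in increasing order, take $A_k=x^k$, and use (\ref{eq:Mper}).
\end{proof}

The condition on the intervals cannot be dropped. For $x=(1,2,t)$, the polynomial $M_{320}M_{421}-M_{321}M_{420}$ has a positive leading coefficient in $t$. So (\ref{eq:exch}) fails for the intervals $[3,4]$ and $[0,1]$, with $\kappa=(2)$ and $t$ large.

\section{Main results}\label{s:main}

Fix an admissible function $F$. For $1\leq j\leq d$ and $K\in\{0,\dotsc,d\}^{n-1}$, put
\begin{equation*}
\delta_j(K)=F(j,K)-F(j-1,K).
\end{equation*}
Convexity says that $\delta_j(K)\leq\delta_{j+1}(K)$. We will use (\ref{eq:exch}) in the following form.
\begin{quote}
$(*)$ For $\beta\leq\beta'$, the difference $F(\beta',K)-F(\beta,K)$ weakly decreases when an entry of $K$ is raised from $\alpha$ to $\alpha'$, provided that $[\alpha,\alpha']$ meets $[\beta,\beta']$.
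\end{quote}

We first extend $F$ to diagrams whose columns have real lengths. The construction resembles the multilinear extension of a submodular function~\cite{CCPV}, with whole rows rounded independently. Let $\nu\in\RR^d$ satisfy $n\geq\nu_1\geq\cdots\geq\nu_d\geq0$, and let $U_1,\dotsc,U_n$ be independent and uniform on $(0,1)$. Define
\begin{equation}\label{eq:G}
L_i=\#\{j\,|\,\nu_j>i-1+U_i\},\qquad G(\nu)=\EE\,F(L_1,\dotsc,L_n).
\end{equation}
The $L_i$ are independent, they satisfy $L_1\geq\cdots\geq L_n$, and
\begin{equation}\label{eq:law}
\PP(L_i\geq j)=\min\{1,\max\{0,\nu_j-i+1\}\}\qquad(1\leq j\leq d).
\end{equation}
Thus $G$ is continuous, and $G(\lambda^\top)=F(\lambda)$ for every partition $\lambda$ in the domain of $F$. For example, if $n=3$ and $\nu=(\frac52,2,\frac32)$, then $G(\nu)$ is the average of $F(3,2,0)$, $F(3,2,1)$, $F(3,3,0)$, and $F(3,3,1)$.

Suppose now that $\nu_d>0$, and let $r_j=\lceil\nu_j\rceil$ be the row in which column $j$ ends. By (\ref{eq:law}),
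\begin{equation}\label{eq:sides}
L_i\geq j\ \text{ for } i<r_j,\qquad L_i\leq j-1\ \text{ for } i>r_j.
\end{equation}
Let $L^{(i)}$ be the sequence $(L_1,\dotsc,L_n)$ with its $i$th entry deleted, and define
\begin{equation}\label{eq:c}
c_j=c_j(\nu)=\EE\,\delta_j\big(L^{(r_j)}\big).
\end{equation}
These numbers will serve as the partial derivatives of $G$. They have two useful properties.

\begin{lem}\label{l:mono}
We have $c_1\leq c_2\leq\cdots\leq c_d$.
\end{lem}
\begin{proof}
Put $i=r_j$ and $k=r_{j+1}$, so that $k\leq i$. If $k=i$, then $c_j\leq c_{j+1}$ by convexity. If $k<i$, then (\ref{eq:sides}) gives $L_i\leq j\leq L_k$. Up to order, $L^{(i)}$ is obtained from $L^{(k)}$ by raising the entry $L_i$ to $L_k$. So $(*)$ and convexity give
\begin{equation*}
\delta_j\big(L^{(i)}\big)\leq\delta_j\big(L^{(k)}\big)\leq\delta_{j+1}\big(L^{(k)}\big).
\end{equation*}
Now take expectations.
\end{proof}

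\begin{lem}\label{l:euler}
We have $\nu_1c_1+\cdots+\nu_dc_d\leq G(\nu)$.
\end{lem}
\begin{proof}
Let $K_i$ consist of $i-1$ zeros followed by $L_{i+1},\dotsc,L_n$. Inserting the rows one at a time, shortest first, we have
\begin{equation*}
F(L_1,\dotsc,L_n)=\sum_{i=1}^n\big(F(L_i,K_i)-F(0,K_i)\big).
\end{equation*}
Since $L_i$ is independent of $K_i$, and since $\nu_j=\sum_i\PP(L_i\geq j)$, it follows that
\begin{equation}\label{eq:gap}
G(\nu)-\sum_j\nu_jc_j=\sum_{i=1}^n\sum_{j=1}^d\PP(L_i\geq j)\big(\EE\,\delta_j(K_i)-c_j\big).
\end{equation}
Put $v_k=\#\{j\,|\,\nu_j>k\}$. The columns $j$ with $r_j=k$ are those with $v_k<j\leq v_{k-1}$, and we always have $v_k\leq L_k\leq v_{k-1}$. We fix $i$ and $k$, and show that these columns make a nonnegative total contribution to the $i$th inner sum in (\ref{eq:gap}).

If $i>k$, then all of the probabilities vanish.

If $i=k$, then $L^{(k)}$ is obtained from $K_k$ by raising $k-1$ zeros to $L_1,\dotsc,L_{k-1}$. These values are at least $j$ by (\ref{eq:sides}). Hence $(*)$ gives $\delta_j(L^{(k)})\leq\delta_j(K_k)$, and each term is nonnegative.

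If $i<k$, then all of the probabilities equal $1$. The terms telescope to the expectation of
\begin{equation}\label{eq:tele}
\big(F(v_{k-1},K_i)-F(v_k,K_i)\big)-\big(F(v_{k-1},L^{(k)})-F(v_k,L^{(k)})\big).
\end{equation}
Up to order, $L^{(k)}$ is obtained from $K_i$ by raising $i-1$ zeros to $L_1,\dotsc,L_{i-1}$ and raising the entry $L_k$ to $L_i$. Each of these moves starts at a value at most $v_{k-1}$ and ends at a value at least $v_{k-1}$. So $(*)$ applies to each of them, with $[\beta,\beta']=[v_k,v_{k-1}]$, and (\ref{eq:tele}) is nonnegative.
\end{proof}

We can now pass from inequalities for two parts to inequalities for partitions of different sizes.

\begin{thm}\label{t:general}
Let $F$ be admissible, and let $\lambda$, $\mu$ be nonempty partitions in its domain. If $|\lambda|\geq|\mu|$ and $\lambda^\top/|\lambda|\succeq\mu^\top/|\mu|$, then
\begin{equation*}
\frac{F(\lambda)}{|\lambda|}\leq\frac{F(\mu)}{|\mu|}.
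\end{equation*}
\end{thm}
\begin{proof}
After restricting $F$, we may assume that $d=\max\{\lambda_1,\mu_1\}$. For $0\leq t\leq1$, put
\begin{equation*}
\nu(t)=(1-t)\lambda^\top+t\mu^\top,\qquad S(t)=(1-t)|\lambda|+t|\mu|,\qquad \Gamma(t)=G(\nu(t)).
\end{equation*}
Then $\nu_d(t)>0$ for $0<t<1$, and $\Gamma$ is continuous and piecewise polynomial. It suffices to show that $\Gamma/S$ has nonnegative derivative at all but finitely many $t$.

Consider $t\in(0,1)$ such that every nonconstant coordinate $\nu_j$ has a noninteger value at $t$. This excludes finitely many $t$. By (\ref{eq:law}), the derivative of $\PP(L_i\geq j)$ at $t$ is $\mu_j^\top-\lambda_j^\top$ if $i=r_j$, and is $0$ otherwise. The expectation (\ref{eq:G}) is multilinear in the distributions of $L_1,\dotsc,L_n$. Moreover, every function $\phi$ satisfies
\begin{equation*}
\EE\,\phi(L_i)=\phi(0)+\sum_{j=1}^d\PP(L_i\geq j)\big(\phi(j)-\phi(j-1)\big).
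\end{equation*}
The product rule and (\ref{eq:c}) therefore give
\begin{equation*}
\Gamma'(t)=Q-P,\qquad\text{where}\quad P=\sum_j\lambda_j^\top c_j,\quad Q=\sum_j\mu_j^\top c_j,
\end{equation*}
with $c_j=c_j(\nu(t))$. Lemma~\ref{l:euler} says that $\Gamma(t)\geq(1-t)P+tQ$. Since $|\lambda|\geq|\mu|$, we obtain
\begin{equation}\label{eq:deriv}
\begin{aligned}
S^2\,(\Gamma/S)'&=S\,(Q-P)+(|\lambda|-|\mu|)\,\Gamma\\
&\geq S\,(Q-P)+(|\lambda|-|\mu|)\big((1-t)P+tQ\big)\\
&=|\lambda|\,Q-|\mu|\,P.
\end{aligned}
\end{equation}
By Lemma~\ref{l:mono} and (\ref{eq:abel}), we have $Q/|\mu|\geq P/|\lambda|$. So the last line of (\ref{eq:deriv}) is nonnegative.
\end{proof}

Theorem~\ref{t:general} applies to the permanents of every matrix $A$ in Theorem~\ref{t:adm}. For Vandermonde matrices, it gives the conjecture of Cuttler, Greene, and Skandera.

\begin{thm}\label{t:main}
Let $\lambda$ and $\mu$ be nonempty partitions. We have
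\begin{equation}\label{eq:main}
\mathfrak M_\lambda(x)\leq\mathfrak M_\mu(x)
\end{equation}
for all $n\geq\max\{\ell(\lambda),\ell(\mu)\}$ and all $x\in\RR_{\geq0}^n$ if and only if (\ref{eq:double}) holds. If (\ref{eq:double}) holds and $|\lambda|>|\mu|$, then (\ref{eq:main}) is strict whenever the $x_i$ are positive and not all equal.
\end{thm}
\begin{proof}
Necessity is Proposition~\ref{p:nec}, and sufficiency for $|\lambda|\leq|\mu|$ is Proposition~\ref{p:easy}. Suppose that (\ref{eq:double}) holds with $|\lambda|>|\mu|$. For positive $x$, the function $F(a)=\log M_a(x)$ is admissible by Theorem~\ref{t:adm}, so Theorem~\ref{t:general} gives (\ref{eq:main}). Continuity extends this to all nonnegative $x$.

Now let $x$ be positive and nonconstant, and put $\ell=\ell(\lambda)$. By (\ref{eq:double}) we have $\ell/|\lambda|\geq\ell(\mu)/|\mu|$, so $\ell>\ell(\mu)\geq1$. For small $t>0$ we therefore have $\ell-1<\nu_1(t)<\ell$. Consequently $r_1=\ell$, $\PP(L_\ell\geq1)>0$, $L_1\geq1$, and $K_\ell=(0,\dotsc,0)$. By $(*)$ and the strict inequality $M_{11}(x)<M_1(x)^2$,
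\begin{equation*}
\delta_1\big(L^{(\ell)}\big)\leq\delta_1(1,0,\dotsc,0)<\delta_1(0,\dotsc,0).
\end{equation*}
Thus the term of (\ref{eq:gap}) with $i=\ell$ and $j=1$ is positive. It belongs to the case $i=k$ in the proof of Lemma~\ref{l:euler}, in which every term is nonnegative. So Lemma~\ref{l:euler} is strict for small $t>0$. Hence so is (\ref{eq:deriv}), and so is (\ref{eq:main}).
\end{proof}

Corollary~\ref{c:newton} suggests that these inequalities may have coefficientwise versions. Our proof of Theorem~\ref{t:main} does not supply them, and we leave the following questions open.

\begin{prob}
Decide whether the following statements are true.
\begin{enumerate}
\item Theorem~\ref{t:color} remains valid when some of the pairs $u_r,v_r$ consist of two decreasing vectors.
\item If (\ref{eq:double}) holds, then $M_\mu(x)^{|\lambda|}-M_\lambda(x)^{|\mu|}$ has nonnegative coefficients after the substitution $x_i=t_1+\cdots+t_i$.
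\item If (\ref{eq:double}) holds, then (\ref{eq:main}) remains valid with $M_\lambda(x)$ and $M_\mu(x)$ replaced by the normalized Schur functions $s_\lambda(x)/s_\lambda(\one)$ and $s_\mu(x)/s_\mu(\one)$.
\end{enumerate}
\end{prob}

\end{document}
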